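\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{{\mathbb S^{n-1}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}

\title[A short proof for the H\'enon parabolic equation]
{A short proof of the Liouville theorem for the H\'enon parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B53; Secondary 35K58, 35B45}
\keywords{H\'enon parabolic equation, Liouville theorem, pressure estimate,
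minima over segments, cooperative systems}

\begin{document}
\begin{abstract}
Guo, Wang and Yuan recently showed that $u_t-\Delta u=|x|^\alpha u^p$ has no
nontrivial nonnegative classical solution on $\R^n\times\R$ if $n\ge3$,
$\alpha\ge0$ and $1<p<\frac{n+2+2\alpha}{n-2}$. We give a short, self-contained
proof. The minimum of the solution over a segment is, up to the term $u_t$, a
monotone supersolution in which the half-length of the segment acts as a space
variable. This observation yields the pressure estimate on which the theorem
rests, without potentials, level-set decompositions or a mass bound. The proof
applies in every dimension and also to weighted parabolic Gross--Pitaevskii
systems.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We give a short proof of the optimal Liouville theorem for
\begin{equation}\label{eq:main}
  u_t-\Delta u=|x|^\alpha u^p\qquad\text{in }\R^n\times\R,
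  \qquad\alpha\ge0,\quad 1<p<p_S(n,\alpha).
\end{equation}
Here $p_S(n,\alpha)=\frac{n+2+2\alpha}{n-2}$ for $n\ge3$,
$p_S(n,\alpha)=\infty$ for $n=1,2$, and $|x|^0=1$.

For stationary solutions with $\alpha=0$, nonexistence in this range is the
theorem of Gidas and Spruck~\cite{GS}, who used integral identities. Chen and
Li~\cite{CL} reproved it by moving planes. For time-dependent solutions with
$\alpha=0$, Bidaut-V\'eron~\cite{BV} reached $p<\frac{n(n+2)}{(n-1)^2}$ by the
integral method. Quittner~\cite{Q} obtained the whole range by a bootstrap of
energy estimates in similarity variables. Guo, Ouyang and Xie~\cite{GOX}
recently treated the fully fractional heat equation by a more direct argument,
in which the dissipation controls the size of superlevel sets. Both \cite{Q}
and \cite{GOX} rely on an unweighted elliptic Liouville theorem. No such
theorem is available for \eqref{eq:main} once $p\ge p_S(n,0)$.

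For the weighted elliptic equation, Phan and Souplet~\cite{PS} settled the case
of bounded solutions in dimension three, and Guo and Wan~\cite{GW} settled the
general case. For \eqref{eq:main} itself, Phan~\cite{P1,P2} treated radial
solutions, bounded solutions in dimensions one and two, and part of the range
in higher dimensions. For parabolic Gross--Pitaevskii systems without weight,
see Phan and Souplet~\cite{PS2} and Quittner~\cite{Q}.

OpenAI~\cite{OAI} proved the H\'enon--Lane--Emden conjecture by deriving a
universal local energy bound from a localized virial identity and a
\emph{pressure estimate}. That estimate comes from an inequality for the Newton
kernel on pairs of parallel intervals, integrated over the superlevel sets of
the sources. Mei and Wei~\cite{MW} and Le~\cite{Le} carried the method over to
Riesz kernels. Guo, Wang and Yuan~\cite{GWY} adapted it to \eqref{eq:main} and
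obtained the full range for $n\ge3$. Theirs is the only earlier proof of this
result that we know.

The difficulty in \cite{GWY} is that the interval inequality needs a
nonnegative source, whereas $u_t$ has no sign. The authors therefore pass to a
resolvent potential. They then control the resulting corrections by kernel
estimates, Fourier analysis and a universal mass bound. We prove the pressure
estimate by a local argument in which the sign of $u_t$ plays no role. This
gives a new proof of the following result, which for $n\ge3$ is
\cite[Theorem~1.1]{GWY}.

\begin{theorem}\label{thm:scalar}
Suppose that $n\ge1$, $\alpha\ge0$ and $1<p<p_S(n,\alpha)$. If
$u\in C^{2,1}(\R^n\times\R)$ is nonnegative and solves \eqref{eq:main}, then
$u\equiv0$.
\end{theorem}

The argument also applies to cooperative systems, one component at a time. We
thus obtain a complete proof of \cite[Theorem~1.2]{GWY}, for which a sketch is
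given in that paper.

\begin{theorem}\label{thm:system}
Suppose that $n\ge1$, $\alpha\ge0$, $r>0$ and $p=2r+1<p_S(n,\alpha)$. Let
$(\beta_{ij})$ be a symmetric $N\times N$ matrix with nonnegative entries and
positive diagonal. Then zero is the only solution in
$C^{2,1}(\R^n\times\R;[0,\infty)^N)$ of
\begin{equation}\label{eq:system}
  (u_i)_t-\Delta u_i=|x|^\alpha u_i^r\sum_{j=1}^N\beta_{ij}u_j^{r+1},
  \qquad i=1,\dots,N.
\end{equation}
\end{theorem}

\begin{remark}
Nothing is assumed about symmetry or about the behavior at infinity. The
endpoint cannot be included: for $n\ge3$ and $p=p_S(n,\alpha)$, a positive
multiple of $(1+|x|^{2+\alpha})^{-\frac{n-2}{2+\alpha}}$ is a stationary
solution of the scalar equation.
\end{remark}

The idea of the proof is as follows. Fix a time and a unit vector $e$, and let
$\nabla'$ and $\Delta'$ act in the directions orthogonal to $e$. The Pohozaev
identity reduces the theorem to an upper bound for integrals of the pressure
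\[
  P_e=\tfrac12u_e^2-\tfrac12|\nabla'u|^2+\tfrac1{p+1}|x|^\alpha u^{p+1}.
\]
The function
\[
  m(x,h)=\min_{|s|\le h}u(x+se)
\]
is nonincreasing in $h$. Apart from $u_t$ and the variation of the weight, it
satisfies $m_{hh}+\Delta'm+|x|^\alpha m^p\le0$. Multiplying by $m_h\le0$ shows
that the Hamiltonian
\[
  \tfrac12m_h^2-\tfrac12|\nabla'm|^2+\tfrac1{p+1}|x|^\alpha m^{p+1},
\]
integrated in $x$ against a cutoff, is almost nondecreasing in $h$. At $h=0$
the Hamiltonian equals $P_e$. At a fixed $h>0$ its positive part is of lower
order on average over $e$, because $u$ can be large along a whole segment from
a given point only in a small set of directions.

This use of $m$ is the new step. The surrounding scheme (Pohozaev identity,
pressure estimate at fixed times, absorption on nested domains, and scaling) is
that of \cite{GWY}, which builds on \cite{OAI}. From these two papers we also
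take the averaging over a cap of directions and the use of polar coordinates
to handle long segments. Forming supersolutions as minima of translates is a
classical device; see \cite{Caf,CIL}. For Hamiltonian identities of elliptic
equations, see Gui~\cite{Gui}. No result of these papers is needed below.

Section~\ref{sec:prelim} contains two elementary estimates and the Pohozaev
inequality. The pressure estimate is proved in Section~\ref{sec:pressure}, and
both theorems in Section~\ref{sec:liouville}. Constants $C,c>0$ depend only on
$n,p,\alpha$, and on $(\beta_{ij})$ in the case of the system.

\section{Elementary estimates and a localized Pohozaev inequality}
\label{sec:prelim}
Let $u$ be as in Theorem~\ref{thm:scalar}. The condition $p<p_S(n,\alpha)$
means that
\begin{equation}\label{eq:gamma}
  \gamma:=\frac12\Bigl(\frac{n+\alpha}{p+1}-\frac{n-2}2\Bigr)>0.
\end{equation}
Write $B_R=\{|x|<R\}$, $\omega=x/|x|$, and $u_e=e\cdot\nabla u$ for
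$e\in\Sph$. Set
\begin{equation}\label{eq:densities}
\begin{aligned}
  W&=|\nabla u|^2+|x|^\alpha u^{p+1},&\qquad G&=u_t^2+W,\\
  E&=\tfrac12|\nabla u|^2-\tfrac1{p+1}|x|^\alpha u^{p+1},& P_e&=u_e^2-E.
\end{aligned}
\end{equation}
The first two lemmas hold at each fixed time.

\begin{lemma}\label{lem:L2}
Let $\mu=\frac{2(1+2\alpha)}{p-1}$. If $0<R\le3$ and
$0<\varepsilon\le\min\{1,R\}$, then
\[
  \int_{B_R}u^2\le\varepsilon\int_{B_R}W+C\varepsilon^{-\mu}.
\]
\end{lemma}

\begin{proof}
Let $0<\lambda\le\min\{1,R\}$. Apply H\"older's inequality and the embedding
$H^1(B_1)\subset L^{2n/(n-1)}(B_1)$, with $L^\infty$ if $n=1$, to
$u(R\,\cdot)$. This gives
\[
  \int_{B_{\lambda R}}u^2\le C\lambda\int_{B_R}(R^2|\nabla u|^2+u^2).
\]
Outside $B_{\lambda R}$ we have $|x|\ge\lambda^2$. There, either
$u^{p-1}\ge\lambda^{-1-2\alpha}$ and hence
$u^2\le\lambda|x|^\alpha u^{p+1}$, or else $u^2\le\lambda^{-\mu}$. Therefore
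\[
  \int_{B_R}u^2\le C_1\lambda\int_{B_R}(W+u^2)+C\lambda^{-\mu}
\]
for some $C_1=C_1(n)\ge1$. Take $\lambda=\varepsilon/(2C_1)$.
\end{proof}

The next lemma is a form of Moser's logarithmic estimate~\cite{Mos}.

\begin{lemma}\label{lem:log}
If $R,\ell,\Lambda>0$ and $R+\ell\le3$, then
\[
  \int_{B_R}\frac{\Lambda^2\,W}{(\Lambda+u)^2}
  \le C\ell^{-2}\Lambda^2+C\ell^2\int_{B_{R+\ell}}u_t^2.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\min\{1,(R+\ell-|x|)_+/\ell\}$. Multiplying \eqref{eq:main} by
$\zeta^2/(\Lambda+u)$ and integrating in $x$, we find
\begin{align*}
  \int\zeta^2\Bigl(\frac{|\nabla u|^2}{(\Lambda+u)^2}
     +\frac{|x|^\alpha u^p}{\Lambda+u}\Bigr)
  &=\int\frac{2\zeta\nabla\zeta\cdot\nabla u+\zeta^2u_t}{\Lambda+u}\\
  &\le\frac12\int\frac{\zeta^2|\nabla u|^2}{(\Lambda+u)^2}
     +2\int|\nabla\zeta|^2+\frac1\Lambda\int\zeta^2|u_t|.
\end{align*}
Absorb the first term on the right and multiply by $2\Lambda^2$. The claim
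follows from $\frac u{\Lambda+u}\le1$, $|\nabla\zeta|\le\ell^{-1}$ and
$2\Lambda|u_t|\le\ell^{-2}\Lambda^2+\ell^2u_t^2$.
\end{proof}

We localize in space and time to the bounded sets
\[
  \Omega_\sigma=\{(x,t):|x|^2+\gamma|t|<\sigma\}.
\]

\begin{lemma}\label{lem:pohozaev}
Let $1\le\sigma\le2$ and $q=(\sigma-|x|^2-\gamma|t|)_+$. Then
\[
  c\iint q^3G\le\iint q|x|^2P_\omega+C\iint_{\Omega_\sigma}u^2.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:main} by $\frac16q^3u_t$ and integrate over
$\R^n\times\R$. Since $\nabla(\frac16q^3)=-q^2x$,
\begin{equation}\label{eq:id1}
  \frac16\iint q^3u_t^2=\iint q^2u_t\,x\cdot\nabla u+\frac12\iint q^2q_tE.
\end{equation}
Here we used, with $\chi=\frac16q^3$, the formula
$\iint\chi u_t\Delta u=\iint(\frac12\chi_t|\nabla u|^2
-u_t\nabla\chi\cdot\nabla u)$. It holds for all smooth functions $u$, and so by
mollification for all $u\in C^{2,1}$.

Next, the equation implies the pointwise identity
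\[
  \diver\bigl((x\cdot\nabla u)\nabla u-Ex\bigr)
  =u_t\,x\cdot\nabla u-\frac{n-2}2|\nabla u|^2
   +\frac{n+\alpha}{p+1}|x|^\alpha u^{p+1}.
\]
We integrate it against $q^2$, using $\nabla(q^2)=-4qx$. With
$k=\frac{n-2}2+\gamma=\frac{n+\alpha}{p+1}-\gamma$, the result is
\begin{equation}\label{eq:id2}
  \iint q^2u_t\,x\cdot\nabla u+\gamma\iint q^2W
  =4\iint q|x|^2P_\omega+k\iint q^2(|\nabla u|^2-|x|^\alpha u^{p+1}).
\end{equation}
Finally, the multiplier $q^2u$ gives
\begin{equation}\label{eq:id3}
  \iint q^2(|\nabla u|^2-|x|^\alpha u^{p+1})
  =\frac12\iint u^2\,(\partial_t+\Delta)(q^2).
\end{equation}
The function $q^2$ is Lipschitz in $t$ and $C^{1,1}$ in $x$, with
$|(\partial_t+\Delta)(q^2)|\le C$. Moreover, $|q_t|\le\gamma$ and $|E|\le W$.
Hence \eqref{eq:id1}--\eqref{eq:id3} give
\[
  \frac16\iint q^3u_t^2+\frac\gamma2\iint q^2W
  \le4\iint q|x|^2P_\omega+C\iint_{\Omega_\sigma}u^2.
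\]
Since $q\le2$, the lemma follows.
\end{proof}

\section{Minima over segments and the pressure estimate}\label{sec:pressure}
Throughout this section the time is fixed and omitted from the notation. Thus
$0\le u\in C^2(\R^n)$, and $u_t$ is the continuous function
$\Delta u+|x|^\alpha u^p$. Our aim is the following counterpart of
\cite[Proposition~3.1]{GWY}.

\begin{proposition}\label{prop:pressure}
There is $M=M(n,p,\alpha)\ge\mu$ such that, for $0<\rho\le2$ and
$0<\varepsilon\le1$,
\[
  \int(\rho^2-|x|^2)_+|x|^2P_\omega
  \le C\varepsilon\int_{B_{\rho+\varepsilon}}G+C\varepsilon^{-M}.
\]
\end{proposition}

\subsection{The minimum over a segment.}
Fix $e\in\Sph$, and write $\nabla'=\nabla-e\,\partial_e$ and
$\Delta'=\Delta-\partial_e^2$. These operators, like $\nabla$ and $\diver$, act
in $x$. For $x\in\R^n$ and $h>0$, define
\[
  m(x,h)=\min_{-1\le s\le1}u(x+she).
\]
This function is locally Lipschitz and nonincreasing in $h$. Let $s(x,h)$ be
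the smallest minimizer. It is lower semicontinuous, since limits of minimizers
are minimizers, and in particular it is measurable. Put
\[
  z=z(x,h)=x+s(x,h)he,\qquad\text{so that}\qquad m=u(z),\quad|z-x|\le h.
\]
Expressions such as $\nabla u(z)$ and $\Delta u(z)$ denote derivatives of $u$
evaluated at $z$. The map $z$ is never differentiated.

\begin{lemma}\label{lem:segment}
For almost every $(x,h)$,
\begin{equation}\label{eq:first}
  \nabla m=\nabla u(z),\qquad m_h=-|u_e(z)|,\qquad
  \text{and}\quad z=x\pm he\ \text{ if }m_h\ne0.
\end{equation}
Moreover, in the sense of distributions on $\R^n\times(0,\infty)$,
\begin{equation}\label{eq:ham}
  \partial_h\bigl(\tfrac12m_h^2-\tfrac12|\nabla'm|^2\bigr)
  +\diver(m_h\nabla'm)\ge m_h\,\Delta u(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $U_s(x,h)=u(x+she)$. Fix $X=(x,h)$ and $s=s(X)$. Then $m\le U_s$
everywhere, with equality at $X$. Also, either $|s|=1$, or $s$ is an interior
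minimizer, in which case $u_e(z)=0$ and $u_{ee}(z)\ge0$. In both cases
\begin{equation}\label{eq:cases}
  |s\,u_e(z)|=|u_e(z)|,\qquad s^2u_{ee}(z)\le u_{ee}(z).
\end{equation}
If $m$ is differentiable at $X$, its first derivatives there are those of
$U_s$. Thus $\nabla m=\nabla u(z)$ and $m_h=s\,u_e(z)$, and the latter vanishes
unless $|s|=1$. Since $m_h\le0$, this proves \eqref{eq:first}.

Let $\xi_1,\dots,\xi_n$ be an orthonormal basis of
$e^\perp\times\R\subset\R^{n+1}$, and put
\[
  L_\tau w(X)=\tau^{-2}\sum_{j=1}^n
  \bigl(w(X+\tau\xi_j)+w(X-\tau\xi_j)-2w(X)\bigr).
\]
Since $U_s$ touches $m$ from above at $X$, \eqref{eq:cases} gives, at every
$X$,
\[
  L_\tau m(X)\le L_\tau U_s(X)=s^2u_{ee}(z)+\Delta'u(z)+o(1)
  \le\Delta u(z)+o(1)\qquad(\tau\to0).
\]
The error is locally uniform in $X$, because $D^2u$ is uniformly continuous on
bounded sets. As $L_\tau m\to m_{hh}+\Delta'm$ in distributions, we obtain
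\begin{equation}\label{eq:super}
  m_{hh}+\Delta'm\le b,\qquad b(x,h):=\Delta u(z(x,h))\in L^\infty_{\rm loc}.
\end{equation}
Let $w$ and $\tilde b$ be the mollifications of $m$ and $b$ in $(x,h)$ by the
same nonnegative kernel. Then $w_h\le0$ and $w_{hh}+\Delta'w\le\tilde b$, so
\[
  \partial_h\bigl(\tfrac12w_h^2-\tfrac12|\nabla'w|^2\bigr)
  +\diver(w_h\nabla'w)=w_h(w_{hh}+\Delta'w)\ge w_h\tilde b.
\]
As the kernel concentrates, $w_h$, $\nabla w$ and $\tilde b$ converge in
$L^2_{\rm loc}$ to $m_h$, $\nabla m$ and $b$. This proves \eqref{eq:ham}.
\end{proof}

\subsection{The pressure in a fixed direction.}
Let $0<\rho\le2$ and $0<\ell\le\frac13$. Define
\[
  \theta_e(x)=\min_{0\le s\le\ell}\frac{u(x+se)^2}{u(x)^2}\in[0,1],
\]
with $\theta_e(x)=1$ if $u(x)=0$.

\begin{lemma}\label{lem:direction}
Let $\phi\ge0$ be a $1$-Lipschitz function that vanishes at the origin and
outside $B_\rho$. Then
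\[
  \int\phi P_e\le C\ell\int_{B_{\rho+2\ell}}G
  +C\int_{B_{\rho+2\ell}}(\theta_e+\theta_{-e})W.
\]
\end{lemma}

\begin{proof}
Note that $\phi\le\min\{|x|,2\}$. Let $a(x)=(|x|-2\ell)_+^\alpha$, with $a=1$
if $\alpha=0$, and set
\[
  H(x,h)=\tfrac12m_h^2-\tfrac12|\nabla'm|^2+\tfrac1{p+1}a(x)m^{p+1}.
\]
For $0<h<2\ell$ we have $a(x)\le|z|^\alpha$, so
$\Delta u(z)+a(x)m^p\le u_t(z)$. Since $m_h\le0$, \eqref{eq:ham} yields
\begin{equation}\label{eq:H}
  H_h+\diver(m_h\nabla'm)\ge m_h\bigl(\Delta u(z)+a\,m^p\bigr)
  \ge m_h\,u_t(z)\qquad\text{in }\R^n\times(0,2\ell).
\end{equation}
By \eqref{eq:first} and $|z-x|\le h$, after a change on a null set, $H$
converges locally uniformly as $h\to0$ to
\[
  H_0=\tfrac12u_e^2-\tfrac12|\nabla'u|^2+\tfrac1{p+1}a\,u^{p+1}
     =P_e-\tfrac1{p+1}(|x|^\alpha-a)u^{p+1}.
\]
Test \eqref{eq:H} with $\phi(x)\min\{h/\tau,\,1,\,2-h/\ell\}$, where
$0<\tau<\ell$. This nonnegative Lipschitz function vanishes at $h=0$ and
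$h=2\ell$. It is admissible by approximation, since $H$, $m_h\nabla'm$ and
$m_hu_t(z)$ are bounded on bounded sets. Letting $\tau\to0$, we get
\begin{equation}\label{eq:tested}
  \int\phi H_0\le\frac1\ell\int_\ell^{2\ell}\!\!\int\phi H\dd x\dd h
  +\int_0^{2\ell}\!\!\int_{B_\rho}|m_h|\bigl(|\nabla'm|+2|u_t(z)|\bigr)
  \dd x\dd h.
\end{equation}
We estimate the three terms in turn.

\emph{The left-hand side.} The inequality
$1-(1-y)_+^\alpha\le\max\{1,\alpha\}\,y$ for $y\ge0$ gives
$|x|(|x|^\alpha-a)\le C\ell|x|^\alpha$. Since $\phi\le|x|$,
\[
  \int\phi P_e\le\int\phi H_0+C\ell\int_{B_\rho}W.
\]

\emph{The first term on the right.} Let $\ell<h<2\ell$. Then
$m^2\le\theta_e(x)u(x)^2$ and $m\le u(x)$, so
$a\,m^{p+1}\le(\theta_eW)(x)$. If $m_h\ne0$, the minimum over the segment is
attained at an endpoint $z=x\mp he$. In that case $\theta_{\pm e}(z)=1$, and
$m_h^2\le W(z)$ by \eqref{eq:first}. Thus, almost everywhere,
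\[
  H(x,h)\le(\theta_eW)(x)+(\theta_eW)(x-he)+(\theta_{-e}W)(x+he).
\]
Hence this term is at most
$4\int_{B_{\rho+2\ell}}(\theta_e+\theta_{-e})W$.

\emph{The last term.} By \eqref{eq:first}, the integrand vanishes unless
$z=x\pm he$, and it is then at most $2G(z)$. It is therefore bounded by
$2G(x+he)+2G(x-he)$, and the term is at most
$8\ell\int_{B_{\rho+2\ell}}G$.
\end{proof}

\subsection{Averaging over directions and proof of
Proposition~\ref{prop:pressure}.}
We write $\mathrm de$ for surface measure on $\Sph$, which is counting measure
if $n=1$.

\begin{lemma}\label{lem:average}
With $\rho$ and $\ell$ as above,
\[
  \int_\Sph\int_{B_{\rho+2\ell}}\theta_eW\dd x\dd e
  \le C\ell^2\int_{B_{\rho+3\ell}}u_t^2
     +C\ell^{-n-2}\int_{B_{\rho+3\ell}}u^2.
\]
\end{lemma}

\begin{proof}
Put $\Lambda^2=\ell^{-n}\int_{B_{\rho+3\ell}}u^2$. We may assume $\Lambda>0$,
since otherwise $W=0$ on this ball. For $x\in B_{\rho+2\ell}$, polar
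coordinates centered at $x$ give
\[
  \frac{\ell^n}n\,u(x)^2\int_\Sph\theta_e(x)\dd e
  \le\int_\Sph\int_0^\ell u(x+se)^2s^{n-1}\dd s\dd e\le\ell^n\Lambda^2.
\]
Since also $\theta_e\le1$, it follows that
$\int_\Sph\theta_e(x)\dd e\le C\Lambda^2/(\Lambda+u(x))^2$. Now apply
Lemma~\ref{lem:log} with $R=\rho+2\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pressure}]
Let $\psi=(\rho^2-|x|^2)_+$, and define
\[
  \phi_e(x)=\psi(x)\,|x|^2\,(\varepsilon-|\omega-e|)_+
  =\psi(x)\,|x|\,\bigl(\varepsilon|x|-\bigl|x-|x|e\bigr|\bigr)_+.
\]
The second expression shows that $\phi_e$ is Lipschitz with an absolute
constant. It vanishes at the origin and outside $B_\rho$. By
Lemmas~\ref{lem:direction} and~\ref{lem:average},
\begin{equation}\label{eq:averaged}
  \int_\Sph\int\phi_eP_e\dd x\dd e
  \le C\ell\int_{B_{\rho+3\ell}}G+C\ell^{-n-2}\int_{B_{\rho+3\ell}}u^2.
\end{equation}
The number $Z=\int_\Sph(\varepsilon-|\omega-e|)_+\dd e$ does not depend on
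$\omega\in\Sph$, and $Z\ge c\varepsilon^n$. Where $\phi_e\ne0$, we have
$|P_\omega-P_e|=|u_\omega^2-u_e^2|\le2\varepsilon|\nabla u|^2$. Hence
\[
  \int\psi|x|^2P_\omega=\frac1Z\int_\Sph\int\phi_eP_\omega\dd x\dd e
  \le\frac1Z\int_\Sph\int\phi_eP_e\dd x\dd e
     +C\varepsilon\int_{B_\rho}|\nabla u|^2.
\]
Take $\ell=\frac13\varepsilon^{n+1}$ in \eqref{eq:averaged}. With
$K=n+(n+1)(n+2)$, we obtain
\[
  \int\psi|x|^2P_\omega\le C\varepsilon\int_{B_{\rho+\varepsilon}}G
  +C\varepsilon^{-K}\int_{B_{\rho+\varepsilon}}u^2.
\]
Apply Lemma~\ref{lem:L2} with $R=\rho+\varepsilon$ and with
$\varepsilon^{K+1}$ in place of $\varepsilon$. This proves the proposition with
$M=K+\mu(K+1)$.
\end{proof}

\section{A universal energy bound and the Liouville theorems}
\label{sec:liouville}
Put $\mathcal E(\sigma)=\iint_{\Omega_\sigma}G$. This is finite for every
$\sigma$, because $G$ is continuous. We bound it by the standard absorption
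argument of Giaquinta and Giusti~\cite{GG}.

\begin{proposition}\label{prop:energy}
There is $C=C(n,p,\alpha)$ such that $\mathcal E(1)\le C$ for every nonnegative
solution $u\in C^{2,1}(\R^n\times\R)$ of \eqref{eq:main}.
\end{proposition}

\begin{proof}
Let $\sigma$ and $q$ be as in Lemma~\ref{lem:pohozaev}, and let
$0<\varepsilon\le1$. For $|t|<\sigma/\gamma$, put
$\rho=(\sigma-\gamma|t|)^{1/2}\le\sqrt2$. Then
\[
  q(\cdot,t)=(\rho^2-|x|^2)_+,\qquad
  B_{\rho+\varepsilon}\times\{t\}\subset\Omega_{\sigma+4\varepsilon}.
\]
At each such time, apply Proposition~\ref{prop:pressure}, and also
Lemma~\ref{lem:L2} with $R=\rho+\varepsilon$. After integration in $t$,
Lemma~\ref{lem:pohozaev} gives
\begin{equation}\label{eq:absorb}
  \iint q^3G\le C_2\,\varepsilon\,\mathcal E(\sigma+4\varepsilon)
  +C_2\,\varepsilon^{-M},\qquad C_2=C_2(n,p,\alpha)\ge4.
\end{equation}
For $j\ge0$, let $\sigma_j=2-2^{-j}$ and $d_j=2^{-j-2}$, and let
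$\vartheta=8^{-M-2}$. In \eqref{eq:absorb}, choose $\sigma=\sigma_j+d_j$ and
$\varepsilon=\vartheta d_j^3/C_2$. Then $q\ge d_j$ on $\Omega_{\sigma_j}$ and
$\sigma+4\varepsilon\le\sigma_{j+1}$. Therefore
\[
  \mathcal E(\sigma_j)\le\vartheta\,\mathcal E(\sigma_{j+1})+C\,8^{(M+1)j}.
\]
By induction,
$\mathcal E(1)\le\vartheta^J\mathcal E(2)+C\sum_{j=0}^{J-1}8^{-j}$ for every
$J\ge1$. Let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
We conclude by scaling, as in \cite{GWY}. Let
\[
  \kappa=\frac{2+\alpha}{p-1},\qquad
  \delta=2\kappa+2-n=\frac{4(p+1)}{p-1}\,\gamma>0.
\]
For every $R>0$, the function $R^\kappa u(Rx,R^2t)$ also solves
\eqref{eq:main}. Applying Proposition~\ref{prop:energy} to it and changing
variables, we find
\begin{equation}\label{eq:scaled}
  R^\delta\iint_{\Omega_{R^2}}u_t^2+R^{\delta-2}\iint_{\Omega_{R^2}}W\le C.
\end{equation}
The sets $\Omega_{R^2}$ increase to $\R^n\times\R$ as $R\to\infty$, so the
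bound on the first term forces $u_t\equiv0$. Thus $W$ does not depend on $t$.
Since $\Omega_{R^2}$ contains $B_{R/2}\times\{\gamma|t|<R^2/2\}$, the bound on
the second term becomes $\int_{B_{R/2}}W\le CR^{-\delta}$. Hence $W\equiv0$,
and so $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
For $y\in[0,\infty)^N$, put
\[
  f_i(y)=y_i^r\sum_j\beta_{ij}y_j^{r+1},\qquad
  \Phi(y)=\sum_{i,j}\beta_{ij}y_i^{r+1}y_j^{r+1}.
\]
Each $f_i$ is nondecreasing in every variable, $\Phi$ is $C^1$, and
\begin{equation}\label{eq:structure}
  \partial_i\Phi=(p+1)f_i,\qquad\sum_iy_if_i=\Phi,\qquad
  f_i\ge\beta_{ii}y_i^p,\qquad\Phi\le C\sum_iy_i^{p+1}.
\end{equation}
Let $\mathbf u=(u_1,\dots,u_N)$ solve \eqref{eq:system}. In
\eqref{eq:densities} and in the preceding statements, replace $u^{p+1}$ by
$\Phi(\mathbf u)$, and replace $u^2$, $u_t^2$, $u_e^2$, $|\nabla u|^2$ by the
corresponding sums over the components. Then $W$ is comparable to
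$\sum_iW_i$, where $W_i=|\nabla u_i|^2+|x|^\alpha u_i^{p+1}$.

Lemmas~\ref{lem:L2} and~\ref{lem:segment} do not use the equation, so they
apply to each $u_i$. The proofs of Lemmas~\ref{lem:log} and~\ref{lem:average}
need only the inequality $u_t-\Delta u\ge c|x|^\alpha u^p$, so they also apply
to each $u_i$, with $W_i$ in place of $W$. By the first two relations in
\eqref{eq:structure}, the identities \eqref{eq:id1}--\eqref{eq:id3} hold after
summation over $i$. This gives Lemma~\ref{lem:pohozaev}.

It remains to check Lemma~\ref{lem:direction}. Let $m_i$, $z_i$ and
$\theta_{i,e}$ be associated with $u_i$, let $\mathbf m=(m_1,\dots,m_N)$, and
set
\[
  H=\frac12\sum_i\bigl((\partial_hm_i)^2-|\nabla'm_i|^2\bigr)
    +\frac{a(x)}{p+1}\Phi(\mathbf m).
\]
All the minima are taken over the same segment, so $u_j(z_i)\ge m_j$ for all
$i$ and $j$. For $0<h<2\ell$, the monotonicity of $f_i$ therefore gives
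\[
  \Delta u_i(z_i)+a(x)f_i(\mathbf m)
  \le\Delta u_i(z_i)+|z_i|^\alpha f_i(\mathbf u(z_i))=(u_i)_t(z_i).
\]
Summing \eqref{eq:ham} over $i$, we obtain the analogue of \eqref{eq:H}:
\[
  H_h+\sum_i\diver(\partial_hm_i\,\nabla'm_i)
  \ge\sum_i\partial_hm_i\,(u_i)_t(z_i).
\]
Furthermore,
\[
  H_0=P_e-\tfrac1{p+1}(|x|^\alpha-a)\Phi(\mathbf u),\qquad
  H\le C\sum_i\bigl((\partial_hm_i)^2+a\,m_i^{p+1}\bigr).
\]
The estimates following \eqref{eq:tested} thus apply to each component. They
prove Lemma~\ref{lem:direction} with
$\sum_i(\theta_{i,e}+\theta_{i,-e})W_i$ in place of
$(\theta_e+\theta_{-e})W$.

The proofs of Propositions~\ref{prop:pressure} and~\ref{prop:energy} are now
unchanged. The system has the same scaling as \eqref{eq:main}, so
\eqref{eq:scaled} holds. As before, it gives $\mathbf u_t\equiv0$ and then
$W\equiv0$. Hence $\mathbf u\equiv0$.
\end{proof}

\end{document}
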